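\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,natbib,enumitem,hyperref}

\newcommand{\real}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\I}{\mathcal I}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vertiii}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof Of Bandwidth Recovery In Ordered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When variables are observed in a known order, each may depend on only a few of its immediate predecessors, and their number may change along the sequence. Yu and Bien estimate this structure by a penalized likelihood for the inverse Cholesky factor. Their main theorem gives uniqueness, an element-wise error bound and signed support recovery for the whole factor. We give a short, self-contained proof of that theorem with the same tuning parameter, sample size and constants, and with failure probability $6p^{-2}$ in place of $cp^{-1}$. The proof rests on one lemma about minimizing over a subspace, and the only tail bounds it needs are those of a normal and a chi variable. It also yields the uniqueness and sign recovery claims of their theorem for a single row. The error bound in that single-row theorem is false as stated; we give a counterexample and prove a corrected bound.
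\end{abstract}

\section{Introduction}\label{sec:intro}

Learning the dependence among many ordered variables is a common task in the study of time series and genomes. Let $X\sim N(0,\Sigma)$ be a random vector in $\real^p$, $p\ge2$, and write $\Sigma^{-1}=L^TL$ with $L$ lower triangular and positive on the diagonal. The rows of $L$ describe the regressions
\begin{equation}\label{eq:reg}
L_{rr}X_r=-\sum_{j<r}L_{rj}X_j+\varepsilon_r,\qquad r=1,\dots,p,
\end{equation}
in which $\varepsilon_r$ is standard normal and independent of $X_1,\dots,X_{r-1}$. Dependence is local when the $r$-th regression involves only the $K_r$ nearest predecessors of $X_r$.

\citet{BL08} treat a bandwidth common to all rows, and \citet{LRZ08} let it vary by means of a non-convex penalty. \citet{YB17}, henceforth YB, obtain variable bandwidths from a convex problem. They prove recovery of one row (their Theorem~1) and of the whole matrix (their Theorem~3) from a sample of size proportional to $\max_rK_r\log p$. Later work, such as the Bayesian method of \citet{LL21}, proves bandwidth recovery for other procedures. For the estimator of YB we know of no proof besides the original one, which occupies eight appendices. It characterizes the solutions by duality, solves a quadratic equation for the diagonal entry, and uses concentration results for sample covariance and inverse Wishart matrices.

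In this paper, we prove Theorem~3 of YB in full without any of these tools. We also prove the first and third claims of their Theorem~1. Its second claim, the error bound for one row, cannot be proved, because it is false. We identify the missing term and show that it is harmless in the matrix theorem.

Two observations shorten the argument. The first is that the penalty is homogeneous. As a result, the minimizer over \emph{any} subspace has a residual vector of length at most $\sqrt n$, whatever the data. The inner product of this residual with an independent Gaussian column therefore obeys a fixed Gaussian tail bound. The second is that the same fact controls the coordinates inside the band, once we pass to a subspace with one dimension fewer. This is a leave-one-out argument, and here it takes a single chain of inequalities. Section~\ref{sec:lasso} describes the origins of both ideas.

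We follow the notation of YB. For a matrix $M$, $\norm{M}_\infty$ is the largest absolute entry, $\vertiii{M}_\infty$ the largest absolute row sum, and $\vertiii{M}_2$ the spectral norm. Subscripts that are sets select coordinates, columns or submatrices, $L_{r\cdot}$ is row $r$ of $L$, and $e_j$ is a coordinate vector. Norms of empty arrays are zero. We write $\chi_k$ for the length of a standard normal vector in $\real^k$.

\section{Estimator}\label{sec:estimator}

Given a data matrix $\bX\in\real^{n\times p}$ and $\lambda>0$, the estimator $\hat L$ of YB minimizes $\sum_{r=1}^pF_r(L_{r,1:r})$ over lower triangular matrices with positive diagonal. Here, for $\beta\in\real^r$ with $\beta_r>0$,
\begin{equation}\label{eq:F}
F_r(\beta)=-2\log\beta_r+\frac1n\norm{\bX_{1:r}\beta}_2^2+\lambda P_r(\beta),\qquad
P_r(\beta)=\sum_{\ell=1}^{r-1}\Big(\sum_{k=1}^{\ell}w_{\ell k}^2\beta_k^2\Big)^{1/2},
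\end{equation}
and $w_{\ell k}=(\ell-k+1)^{-2}$. Each row is thus estimated separately. We let $\hat K_r$ be the least $k\ge0$ such that $\hat L_{rj}=0$ for all $j<r-k$.

The penalty $P_r$ is a seminorm, and we need only two further facts about it. Since $w_{\ell\ell}=1$ and $\sum_{\ell\ge k}w_{\ell k}\le\pi^2/6$,
\begin{equation}\label{eq:P1}
\sum_{j<r}|\beta_j|\le P_r(\beta)\le\frac{\pi^2}{6}\sum_{j<r}|\beta_j|.
\end{equation}
Next, if $\beta'$ is obtained from $\beta$ by setting its first $J<r$ coordinates to zero, then
\begin{equation}\label{eq:P2}
P_r(\beta)\ge P_r(\beta')+\sum_{\ell\le J}|\beta_\ell|.
\end{equation}
Indeed, a term with $\ell\le J$ drops from at least $|\beta_\ell|$ to zero, and no other term increases.

\section{Statistical Properties}\label{sec:theory}

Put $J_r=r-1-K_r$, $\I_r=\{J_r+1,\dots,r-1\}$ and $\I_r^c=\{1,\dots,J_r\}\cup\{r\}$. The assumptions of YB, which are in force throughout, are the following.
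\begin{enumerate}[label=\textbf{A\arabic*}]
\item \textit{Gaussian sample.} The rows of $\bX$ are independent copies of $X$.
\item \textit{Banded rows.} $L_{rj}=0$ whenever $j\le J_r$.
\item\label{A3} \textit{Irrepresentability.} For some $\alpha\in(0,1]$, all $r\ge2$ and all $\ell\in\I_r^c$,
\[
\norm{\Sigma_{\ell\I_r}(\Sigma_{\I_r\I_r})^{-1}}_1\le\frac{6}{\pi^2}(1-\alpha).
\]
\item\label{A4} \textit{Conditioning.} The singular values of $L$ lie in $[\kappa^{-1},\kappa]$.
\end{enumerate}
Define
\[
\theta_r=\max_{\ell\in\I_r^c}\Var(X_\ell\mid X_{\I_r})\quad(r\ge2),\qquad
M_r=\vertiii{(\Sigma_{\I_r\I_r})^{-1}}_\infty,\qquad
B_r=\lambda(4M_r+5\kappa^2).
\]
For the first row we adopt the convention $\theta_1=\kappa^{-2}$. By \ref{A4}, the eigenvalues of $\Sigma$ lie in $[\kappa^{-2},\kappa^2]$ and $\norm{L}_\infty\le\kappa$. By \eqref{eq:reg}, regressing $X_r$ on $X_{\I_r}$ gives coefficients $-L_{rj}/L_{rr}$ and residual variance $L_{rr}^{-2}$. Taking $\ell=r$ in the definition of $\theta_r$ and in \ref{A3}, we get
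\begin{equation}\label{eq:basic}
\theta_r\ge L_{rr}^{-2}\ge\kappa^{-2}\quad(r\ge2),\qquad
\sum_{j\in\I_r}|L_{rj}|\le\frac6{\pi^2}(1-\alpha)L_{rr}\le\frac{6\kappa}{\pi^2}.
\end{equation}

\subsection{Row-Specific Results}

The first theorem has two free parameters, $\vartheta$ and $m$, so that it covers both tuning parameters considered by YB.

\begin{theorem}\label{thm:row}
Fix a row $r$ and numbers $\vartheta\ge\theta_r$ and $m\ge\max(r,2)$. Let
\[
\lambda=\frac8\alpha\sqrt{\frac{\vartheta\log m}{n}},
\]
and suppose that $\lambda\kappa\le2$ and $n\ge20K_r$. Let $d$ be the least size of a set $T\subseteq\{1,\dots,r-1\}$ such that
\begin{equation}\label{eq:T}
\Var(X_j\mid X_T)\le\vartheta/\alpha^2\qquad\text{for all }j\in\I_r.
\end{equation}
(The set $T=\I_r$ qualifies, so $d\le K_r$.) With probability at least $1-6r/m^2$, the following hold.
\begin{enumerate}
\item $F_r$ has exactly one minimizer, and $\hat K_r\le K_r$.
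\item We have $\norm{\hat L_{r\cdot}-L_{r\cdot}}_\infty\le\lambda(4M_r+4\kappa^2)+7\kappa d/n$. This is at most $B_r$ if $d^2\le n\log m$.
\item If $|L_{rj}|>B_r$ for $J_r<j\le r$, then $\mathrm{sign}(\hat L_{rj})=\mathrm{sign}(L_{rj})$ for all $j\le r$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:row}.
\end{proof}

Theorem~1 of YB takes $\vartheta=\theta_r$ and $m=r$, and assumes
\begin{equation}\label{eq:nrow}
n>\alpha^{-2}(3\pi^2K_r+8)\,\vartheta\kappa^2\log J_r.
\end{equation}
It asserts Property~1, Property~3 and the bound $\norm{\hat L_{r\cdot}-L_{r\cdot}}_\infty\le B_r$, with failure probability below
\begin{equation}\label{eq:YBprob}
c_1\exp\{-c_2\min(K_r,\log J_r)\}+7\exp(-c_3n).
\end{equation}
The constants must be understood not to depend on $K_r$, since the choice $c_1=e^{c_2K_r}$ would make the assertion empty. For $c_1\ge1$ it is also empty when $K_r=0$ or $J_r\le1$. In all other cases we have the following.

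\begin{corollary}\label{cor:row}
Let $K_r\ge1$, $J_r\ge2$, $\vartheta\ge\theta_r$ and $m=r$, and assume \eqref{eq:nrow}. Then the conclusions of Theorem~\ref{thm:row} hold with failure probability at most $6/r$. This is less than \eqref{eq:YBprob} with $c_1=6$ and $c_2=1$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

Properties 1 and 3 therefore hold just as YB state them. Their bound $B_r$ holds if $K_r^2\le n\log r$. It also holds for the choice $\vartheta=\kappa^2$ of their Remark~2, since then $d=0$. It does not hold in general.

\begin{proposition}\label{prop:counter}
There is a sequence of models satisfying A1--A4 with $\alpha=1/2$, $\kappa=100$ and $J_r=K_r\to\infty$, and of sample sizes satisfying \eqref{eq:nrow} with $\vartheta=\theta_r$, such that for $\lambda=8\alpha^{-1}\sqrt{\theta_r\log r/n}$,
\[
(\hat L_{rr}-L_{rr})/B_r\to\infty\quad\text{in probability}.
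\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

The reason is that $\theta_r$ does not control the variances inside the band. When these are large, the penalty is too weak to stop many predictors from fitting the noise, and the residual variance $L_{rr}^{-2}$ is underestimated. The resulting error is essentially a rescaling of the whole row, which is why sign recovery survives.

\subsubsection{Relation to arguments for the lasso}\label{sec:lasso}

Apart from its penalty, \eqref{eq:F} is the regression criterion of \citet{SBG10}, which is also analyzed by \citet{SZ10}. Our identity \eqref{eq:euler} is the stationarity equation for its scale. A normalized residual plays a similar part in the square-root lasso \citep{BCW11}. For Property~1 we follow \citet{W09}, as do YB: solve the problem on the true support, then condition on the columns in that support. The identity removes the need to estimate the conditional variance that arises there.

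For the coordinates in the band, YB apply Lemma~5 of \citet{W09}, a bound for an inverse Wishart matrix acting on a fixed vector, to a vector that depends on the data. We avoid this dependence by leaving out one direction at a time. That device, with the direction $\Sigma^{-1}e_j$, is used by \citet{JM18} for the debiased lasso; see also \citet{HS23}. The closest result in regression is the $\ell_\infty$ bound for the lasso of \citet[Theorem~5.1]{BZ22}, which allows sparsity beyond $\sqrt n$ and rests on Gaussian interpolation. Finally, our treatment of the diagonal entry is modeled on the slow-rate bounds for the error variance in \citet{YB19}, where test vectors bound the estimate from both sides. None of these results is used in our proofs.

\subsection{Matrix Bandwidth Recovery Result}

We come to the main theorem. With $\theta=\max_r\theta_r$, it is Theorem~3 of YB with a smaller failure probability.

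\begin{theorem}\label{thm:matrix}
Let $\theta\ge\max_r\theta_r$ and $K=\max_rK_r$. Suppose that
\begin{equation}\label{eq:nmatrix}
\lambda=\frac8\alpha\sqrt{\frac{2\theta\log p}{n}}\qquad\text{and}\qquad
n>\alpha^{-2}\theta\kappa^2(12\pi^2K+32)\log p,
\end{equation}
and put $B=\lambda(4\max_rM_r+5\kappa^2)$. With probability at least $1-6p^{-2}$, the following hold.
\begin{enumerate}
\item $\hat L$ is unique, and $\hat K_r\le K_r$ for every $r$.
\item $\norm{\hat L-L}_\infty\le B$.
\item If $|L_{rj}|>B$ for all $r$ and $J_r<j\le r$, then $\mathrm{sign}(\hat L_{rj})=\mathrm{sign}(L_{rj})$ for all $r$ and $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:matrix}.
\end{proof}

No extra term appears here, because a bound on $\theta_r$ for all rows at once forces $d\le1$. YB deduce their bounds for the precision matrix (their Theorem~4) from this result, so those bounds are not affected by Proposition~\ref{prop:counter}.

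\section{Conclusion}

We have derived the bandwidth recovery theorem of YB from the optimality condition on a subspace and two scalar tail bounds. The proof writes each estimated row as a multiple of the true row plus a perturbation in the band. The perturbation is small regardless of the variances in the band, while the multiple is close to one at the claimed rate only under a condition on them. The hierarchical penalty enters only as a seminorm satisfying \eqref{eq:P1} and \eqref{eq:P2}. Theorems~\ref{thm:row} and~\ref{thm:matrix} therefore hold equally for the $\ell_1$ penalty of \citet{K16}.

\appendix

\section{Minimizing over a Subspace}\label{app:lemma}

In this appendix and the next we assume the hypotheses of Theorem~\ref{thm:row} and drop the subscript $r$ from $F,P,\I,J,K,M,B$. We write $\bX$ for $\bX_{1:r}$ and $\Sigma$ for its row covariance. Let $\beta^*\in\real^r$ be the true row and $\varepsilon=\bX\beta^*$. By \eqref{eq:reg}, $\varepsilon\sim N(0,I_n)$ is independent of the first $r-1$ columns, so
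\begin{equation}\label{eq:orth}
v^T\Sigma\beta^*=0\qquad\text{whenever }v_r=0.
\end{equation}
Set $\delta=2\sqrt{\log m/n}$ and $h=\lambda\kappa$. Since $\vartheta\kappa^2\ge1$,
\begin{equation}\label{eq:delta}
\lambda=4\delta\sqrt\vartheta/\alpha,\qquad\delta\le h/4\le1/2.
\end{equation}
In particular $n\ge16\log2$, which with $n\ge20K$ gives $n>K+1$.

Call an event \emph{typical} if it fails with probability at most $2e^{-n\delta^2/2}=2m^{-2}$. For standard normal $Z$ and any $k\ge1$, the events
\begin{equation}\label{eq:tails}
|Z|\le\delta\sqrt n\qquad\text{and}\qquad|\chi_k-\sqrt k|\le\delta\sqrt n
\end{equation}
are typical. Both follow from Chernoff's bound. For the second, it bounds the tail of $\chi_k$ beyond $a\sqrt k$, on either side of $\sqrt k$, by $\exp\{-k(a^2-1-2\log a)/2\}$, and $a^2-1-2\log a\ge(a-1)^2$.

\begin{lemma}\label{lem:sub}
Let $V\subseteq\real^r$ be a fixed subspace of dimension $k<n$ containing $\beta^*$. Almost surely, $\bX$ is injective on $V$ and $F$ has a unique minimizer $b$ over $V$. Moreover:
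\begin{enumerate}[label=(\alph*)]
\item There is a subgradient $z$ of $P$ at $b$ such that
\[
g=-\frac2{b_r}e_r+\frac2n\bX^T\bX b+\lambda z
\]
is orthogonal to $V$. It satisfies $z^Tb=P(b)$ and $|z^Ty|\le P(y)$ for all $y\in\real^r$.
\item The residual $\bX b$ satisfies
\begin{equation}\label{eq:euler}
\frac1n\norm{\bX b}_2^2+\frac\lambda2P(b)=1.
\end{equation}
\item Let $v$ be a fixed vector with $v^T\Sigma y=0$ for all $y\in V$, and let $\sigma^2=v^T\Sigma v$. Then each of the following events is typical:
\[
\frac1n|(\bX v)^T\bX b|\le\delta\sigma,\qquad\quad
\frac1{\sqrt n}\,\mathrm{dist}(\bX v,\bX V)\ge\sigma\big(\sqrt{1-k/n}-\delta\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Injectivity holds because $\Sigma$ is positive definite and $k<n$. On $V\cap\{\beta_r>0\}$, the function $F$ is then strictly convex and tends to infinity as $\beta_r\to0$ or $\norm{\beta}_2\to\infty$. So $b$ exists and is unique. Part (a) is the first-order condition, together with the description of the subgradients of a seminorm. Part (b) is the equation $g^Tb=0$.

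For (c), the vector $\bX v\sim N(0,\sigma^2I_n)$ is independent of $(\bX y)_{y\in V}$, and the latter determines $b$ and $\bX b$. Conditionally on it, $(\bX v)^T\bX b$ is centered normal with variance $\sigma^2\norm{\bX b}_2^2\le n\sigma^2$, by (b), and the distance has the law of $\sigma\chi_{n-k}$. Apply \eqref{eq:tails}.
\end{proof}

\section{Proof of Theorem \ref{thm:row}}\label{app:row}

Let $V=\mathrm{span}\{\beta^*,e_k:k\in\I\}$, which is the space of vectors whose first $J$ coordinates vanish. Denote by $\hat\beta,\hat z,\hat g$ the vectors that Lemma~\ref{lem:sub} gives for $V$, and write
\[
\hat\beta=t\beta^*+u,\qquad t>0,\quad u\text{ supported on }\I.
\]
We work on the intersection of the typical events named below. There are $J+3K+2\le3r$ of them, so the failure probability is at most $6r/m^2$.

\subsection{Proof of Property 1}

For $\ell\le J$, let $a$ equal $(\Sigma_{\I\I})^{-1}\Sigma_{\I\ell}$ on $\I$ and zero elsewhere. By construction and \eqref{eq:orth}, Lemma~\ref{lem:sub}(c) applies to $v=e_\ell-a$, with $\sigma^2=\Var(X_\ell\mid X_\I)\le\vartheta$. We assume its first event for each $\ell$ ($J$ events). Since $\hat g^Ta=0$, and $P(a)\le1-\alpha$ by \eqref{eq:P1} and \ref{A3},
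\begin{equation}\label{eq:dual}
\frac2n|\bX_\ell^T\bX\hat\beta|\le\lambda|\hat z^Ta|+\frac2n|(\bX v)^T\bX\hat\beta|
\le(1-\alpha)\lambda+2\delta\sqrt\vartheta=\Big(1-\frac\alpha2\Big)\lambda.
\end{equation}
Now take any $\beta$ with $\beta_r>0$ and define $\beta'\in V$ as in \eqref{eq:P2}. Expand the square in $F$ about $\hat\beta$, and use the convexity of $-\log$, inequality \eqref{eq:P2} and $P(\beta')-P(\hat\beta)\ge\hat z^T(\beta'-\hat\beta)$. This gives
\begin{align*}
F(\beta)-F(\hat\beta)&\ge\hat g^T(\beta'-\hat\beta)+\sum_{\ell\le J}\Big(\lambda|\beta_\ell|+\frac2n\beta_\ell\bX_\ell^T\bX\hat\beta\Big)+\frac1n\norm{\bX(\beta-\hat\beta)}_2^2\\
&\ge\frac{\alpha\lambda}2\sum_{\ell\le J}|\beta_\ell|+\frac1n\norm{\bX(\beta-\hat\beta)}_2^2,
\end{align*}
by $\hat g\perp V$ and \eqref{eq:dual}. As $\bX$ is injective on $V$, the last line is positive unless $\beta=\hat\beta$. Hence $\hat\beta\in V$ is the only minimizer of $F$.

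\subsection{Proof of Property 2}

\paragraph{The perturbation $u$.}
Fix $j\in\I$. Let $b$ and $g$ be given by Lemma~\ref{lem:sub} for the $K$-dimensional space
\[
V_j=\mathrm{span}\{\beta^*,e_k:k\in\I\setminus\{j\}\}\subset V.
\]
Let $v$ be the column of $(\Sigma_{\I\I})^{-1}$ indexed by $j$, extended by zeros. By construction and \eqref{eq:orth}, Lemma~\ref{lem:sub}(c) applies to $V_j$ and $v$, and we assume both of its events for each $j$ ($2K$ events). Here $\sigma^2=v_j\le\kappa^2$ and $P(v)\le\pi^2M/6$. Put $\rho=\sqrt{1-K/n}-\delta>0$ and $c=u_j/\sigma^2$, so that $\hat\beta-b\in cv+V_j$. Then
\[
2c^2\sigma^2\rho^2\le\frac2n\norm{\bX(\hat\beta-b)}_2^2\le(\hat g-g)^T(\hat\beta-b)=-c\,g^Tv\le|c|\Big(2\delta\sigma+\frac{\pi^2}6\lambda M\Big).
\]
The first step is the distance bound. The second is monotonicity of the subgradients of the convex function $-2\log\beta_r+\lambda P(\beta)$. The third uses $\hat g\perp V$ and $g\perp V_j$, and the last uses $v_r=0$ and the inner product bound. Since $\delta\sigma\le\lambda\kappa^2/4$, we conclude that
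\begin{equation}\label{eq:u}
\norm{u}_\infty\le\frac\lambda{\rho^2}\Big(\frac{\pi^2}{12}M+\frac{\kappa^2}4\Big).
\end{equation}

\paragraph{The multiple $t$.}
Assume $\norm{\varepsilon}_2\le(1+\delta)\sqrt n$ (one event). By \eqref{eq:P1} and \eqref{eq:basic}, $P(\beta^*)\le\kappa$. The equation $\hat g^T\beta^*=0$ and \eqref{eq:euler} give
\begin{equation}\label{eq:tlow}
\frac1t=\frac1n\varepsilon^T\bX\hat\beta+\frac\lambda2\hat z^T\beta^*\le1+\delta+\frac h2\le1+\frac{3h}4.
\end{equation}
For the other direction, take $T$ of size $d$ satisfying \eqref{eq:T}. Let $q$ be the unit vector along the component of $\varepsilon$ orthogonal to the columns of $\bX_T$. Then $q^T\varepsilon\sim\chi_{n-d}$. For $j\in\I$, the column $\bX_j$ is a linear combination of the columns of $\bX_T$ plus a Gaussian residual independent of $(\bX_T,\varepsilon)$. Hence $q^T\bX_j\sim N(0,\Var(X_j\mid X_T))$. By \eqref{eq:T}, \eqref{eq:delta} and \eqref{eq:tails}, we may assume ($K+1$ events)
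\[
\frac{q^T\varepsilon}{\sqrt n}\ge1-\frac dn-\delta,\qquad\frac{|q^T\bX_j|}{\sqrt n}\le\frac\lambda4\quad(j\in\I).
\]
Since $\bX\hat\beta=t\varepsilon+\bX u$, it follows from \eqref{eq:euler} and \eqref{eq:P1} that
\[
t\Big(1-\frac dn-\delta\Big)-\frac\lambda4\norm{u}_1\le\frac{q^T\bX\hat\beta}{\sqrt n}\le\Big(1-\frac\lambda2P(\hat\beta)\Big)^{1/2}\le1-\frac\lambda4\norm{\hat\beta_\I}_1.
\]
Substitute $\norm{u}_1\le\norm{\hat\beta_\I}_1+t\norm{\beta^*_\I}_1$. The terms in $\hat\beta_\I$ cancel, and \eqref{eq:basic} leaves
\begin{equation}\label{eq:tup}
\frac1t\ge1-\frac dn-\Big(\frac14+\frac3{2\pi^2}\Big)h\ge1-\frac dn-0.402\,h.
\end{equation}

\paragraph{The constants.}
Recall that $h\le2$ and $d\le K\le n/20$. Thus $\rho\ge\sqrt{0.95}-1/2$ and $\rho^{-2}\le9/2$, so \eqref{eq:u} gives $\norm{u}_\infty\le\lambda(4M+\frac98\kappa^2)$. The right side of \eqref{eq:tup} exceeds $1/7$, so $t-1=t(1-1/t)\le7d/n+2.82h$. By \eqref{eq:tlow}, $1-t\le3h/4$. Therefore
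\[
\norm{\hat\beta-\beta^*}_\infty\le\norm{u}_\infty+\kappa|t-1|\le\lambda(4M+4\kappa^2)+7\kappa d/n.
\]
If $d^2\le n\log m$, then $7d/n\le4\delta\le h$, and the bound is at most $B$.

\subsection{Proof of Property 3}

The hypothesis gives $5\lambda\kappa^2<L_{rr}\le\kappa$, so $h<1/5$. Then $\rho^2>1/2$, and \eqref{eq:u} and \eqref{eq:tlow} give $\norm{u}_\infty\le B/2$ and $t>1/2$. For $J<j\le r$ we have $|t\beta_j^*|>B/2\ge|u_j|$, so $\hat\beta_j$ has the sign of $\beta_j^*$. For $j\le J$ both are zero. \qed

\section{Proof of Corollary \ref{cor:row}}\label{app:cor}

For $K_r\ge1$ and $J_r\ge2$ we have $r\le J_r(K_r+1)\le J_r^{K_r+1}$. So \eqref{eq:nrow} and $\vartheta\kappa^2\ge1$ imply
\[
\lambda^2\kappa^2<\frac{64(K_r+1)}{3\pi^2K_r+8}<4,\qquad n>3\pi^2K_r\log2>20K_r.
\]
Theorem~\ref{thm:row} applies, and $6/r<6e^{-\log J_r}\le6e^{-\min(K_r,\log J_r)}$. \qed

\section{Proof of Theorem \ref{thm:matrix}}\label{app:matrix}

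Take $\vartheta=\theta$ and $m=p^2$ in Theorem~\ref{thm:row}. By \eqref{eq:nmatrix}, $\lambda^2\kappa^2<128/32=4$ and $n>12\pi^2K\log2\ge20K$, so its hypotheses hold in every row.

Let $\tau_r^2=\Var(X_r\mid X_1)$, so that $\tau_1=0$. For $r\ge2$, subtract from \eqref{eq:reg} its conditional expectation given $X_1$. The triangle inequality in $L^2$ and \eqref{eq:basic} give
\[
\tau_r\le(1-\alpha)\max_{j<r}\tau_j+\sqrt\theta.
\]
By induction, $\tau_r\le\sqrt\theta/\alpha$ for all $r$. Thus $T=\{1\}$ satisfies \eqref{eq:T} for $r\ge2$, and $T=\emptyset$ does for $r=1$. In every row, then, $d^2\le1\le n\log m$, and Property~2 of Theorem~\ref{thm:row} holds with the bound $B_r\le B$. The three claims follow row by row, with total failure probability at most $\sum_{r\le p}6r/p^4\le6p^{-2}$. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Let $p=r=2K+1$, $J_r=K_r=K$, $\I=\I_r$ and $s=50$. Set $L_{jj}=1/s$ and $L_{rj}=K^{-2}$ for $j\in\I$. Let the other diagonal entries be $1$ and all remaining entries be $0$. Then $X_1,\dots,X_{r-1}$ are independent, with variance $s^2$ in the band and $1$ outside it, and $\theta_r=1$. For large $K$, A1--A4 hold with $\alpha=1/2$ and $\kappa=100$. Let $n$ be the least integer satisfying \eqref{eq:nrow}. Then $n\asymp K\log K$ and
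\[
\lambda=16\sqrt{\log r/n}\asymp K^{-1/2},\qquad B_r\asymp\lambda.
\]

We keep the notation $\beta^*$, $\varepsilon$, $\hat\beta$, $F$ and $P$ from above. The variables $Z_j=\bX_j^T\varepsilon/(s\norm{\varepsilon}_2)$, $j\in\I$, are independent standard normals. Let $H=\{j\in\I:Z_j>\sqrt{(\log K)/2}\}$. The following all hold with probability tending to one.
\begin{enumerate}[label=(\roman*)]
\item $\hat\beta$ is the unique minimizer of $F$, by Corollary~\ref{cor:row}.
\item $|H|\ge K^{2/3}$, since $|H|$ is binomial with mean $K^{3/4-o(1)}$.
\item $|\norm{\varepsilon}_2^2/n-1|\le\lambda$, since $\lambda\sqrt n\to\infty$.
\item $\bX_j^T\varepsilon/n\ge2\lambda$ for $j\in H$, by (iii) and $s/(16\sqrt2)>2$.
\item $\vertiii{\bX_\I}_2\le2s\sqrt n$. Here we use that an $n\times K$ standard Gaussian matrix has spectral norm at most $\sqrt n+\sqrt K+x$ with probability at least $1-e^{-x^2/2}$ \citep[Theorem~II.13]{DS01}.
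\end{enumerate}
Consider $\beta=\beta^*-c\sum_{j\in H}e_j$ with $c=\lambda/(4s^2)$. By \eqref{eq:P1}, $P(\beta)\le1+2c|H|$ for large $K$. So (iii)--(v) give
\[
F(\beta)\le1+\lambda-4c\lambda|H|+4s^2c^2|H|+\lambda(1+2c|H|)=1+2\lambda-\frac{\lambda^2|H|}{4s^2}.
\]
On the other hand, \eqref{eq:euler} and $L_{rr}=1$ give
\[
F(\beta)\ge F(\hat\beta)\ge1-2\log\hat L_{rr}\ge1-2(\hat L_{rr}-L_{rr}).
\]
Hence $(\hat L_{rr}-L_{rr})/\lambda\ge\lambda|H|/(8s^2)-1$, which by (ii) grows at least as fast as a multiple of $K^{1/6}$. \qed

\end{document}
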